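\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ssc}{\mathrm{sc}}

\begin{document}

\title[Rational and geometric conjugacy]{When geometric conjugacy implies rational conjugacy:\\
a classification for reductive groups\\ and for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homogeneous spaces $\mc G/\mc H$ of connected linear algebraic groups,
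over an algebraically closed field of characteristic zero, for which $\mc G(K)$ is transitive
on $(\mc G/\mc H)(K)$ for every extension field $K$. They are those for which $\mc H$ is
connected and the Chow ring of $\mc G$ surjects onto that of $\mc H$. We turn this into an
explicit criterion on fundamental groups and Dynkin indices.

The criterion is proved for all homomorphisms of split reductive groups. With mild
restrictions everything holds in positive characteristic as well. The case $\mc G = GL_n$ is
Grothendieck's classification of special groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc G$ be a connected linear algebraic group over a field $k$, and consider an object on
which it acts: a subgroup, an element, a tensor. Let $\mc H$ be the stabilizer. For a field
$K \supset k$, the objects over $K$ which are geometrically conjugate to the given one form the
set $(\mc G/\mc H)(K)$. So geometric conjugacy implies rational conjugacy precisely when
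$\mc G(K)$ is transitive on $(\mc G/\mc H)(K)$. For smooth $\mc H$ this means that
\begin{equation}\label{eq:ker}
H^1(K,\mc H) \longrightarrow H^1(K,\mc G) \quad \text{has trivial kernel.}
\end{equation}
We call a homomorphism $f : \mc H \to \mc G$ of smooth affine $k$-groups \emph{special} if
\eqref{eq:ker} holds for every field $K \supset k$.

Several basic theorems assert that a particular inclusion is special. Witt's theorem does so for
$SO_{n-1} \subset SO_n$, and the work of Borel and Tits \cite{BoTi1} does so for parabolic
subgroups and their Levi factors. In the same vein Solleveld \cite{Sol} showed that geometric
conjugacy implies rational conjugacy for Levi $K$-subgroups, and for their analogues in
arbitrary connected linear algebraic groups. Exceptional examples like $F_4 \subset E_6 \subset E_7$
come from the Rost invariant \cite{Gar,Che}. For prehomogeneous vector spaces and local fields $K$,
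the question was studied by Igusa \cite{Igu}.

A complete answer is known when $\mc G = GL_n$. Then \eqref{eq:ker} says that $\mc H$ is special in
the sense of Serre \cite{Ser1}, see also \cite{ReTo}. Grothendieck \cite{Gro} proved that a split
reductive group is special if and only if its derived group is a product of groups $SL_n$ and
$Sp_{2n}$. Non-split special groups were treated by Huruguen \cite{Hur} and Merkurjev \cite{Mer}.
The aim of this paper is to give a complete answer in which both $\mc H$ and $\mc G$ vary.

Let $f : \mc H \to \mc G$ be a homomorphism of split connected reductive $k$-groups. It induces a
map of algebraic fundamental groups, and it lifts to the simply connected covers
$\prod_i \mc H_i$ and $\prod_j \mc G_j$ of the derived groups. Here $\mc H_i$ and $\mc G_j$ are the simple
factors. Let $n_{ji} \in \Z_{\geq 0}$ be the Dynkin index of $\mc H_i \to \mc G_j$. To a split simple
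group we attach an integer $\delta$ as follows.
\[
\begin{array}{c|ccccc}
\text{type} & A_n,\ C_n & B_n\ (n \geq 3),\ D_n\ (n \geq 4),\ G_2 & F_4,\ E_6 & E_7 & E_8 \\ \hline
\delta & 1 & 2 & 6 & 12 & 60
\end{array}
\]
By a spin group we always mean a split group $\Spin_m$ with $m \geq 7$. We call it \emph{large}
if $m \geq 15$.

\begin{thmintro}\label{thm:A}
Let $f : \mc H \to \mc G$ be a homomorphism of split connected reductive groups over a field $k$.
If $\mr{char}(k) > 0$, assume that $\mr{char}(k) > 3$ and that $\mc H$ has no factor of type $E_8$.
The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is special;
\item the pullback of Chow rings $f^* : \CH(\mc G) \to \CH(\mc H)$ is surjective;
\item $f$ satisfies the three conditions below.
\begin{enumerate}[(a)]
\item The map $\pi_1(\mc H) \to \pi_1(\mc G)$ is injective on the torsion subgroup.
\item The rows $(n_{ji})_i$ of the matrix of Dynkin indices generate the group
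$\bigoplus_i \Z/\delta(\mc H_i)\Z$.
\item Keep only the columns $i$ for which $\mc H_i$ is a large spin group, and the rows $j$ for
which $\mc G_j$ is a spin group. The columns of the resulting matrix are linearly independent
modulo $2$.
\end{enumerate}
\end{enumerate}
\end{thmintro}

Conditions (a) and (b) express that $\mc G$ sees the Tits classes and the Rost invariants of
$\mc H$-torsors. Such invariants are far from detecting all torsors under a large spin group, which
have invariants of higher and higher degree. The main point of the proof is that a single parity,
that of the Dynkin index, controls all those degrees at once.

For simple $\mc G$ the criterion becomes very short (Proposition \ref{prop:simple}). Among the subgroups
of simple groups that satisfy (a) and (b), condition (c) excludes exactly one case, namely
$\Spin_{15} \subset E_8$. We also find that the behaviour of Levi subgroups characterizes them: in a
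simply laced group they are the only connected reductive subgroups of maximal rank whose inclusion is
special (Proposition \ref{prop:levi}).

Over an algebraically closed field we can remove all reductivity assumptions.

\begin{thmintro}\label{thm:B}
Let $\mc G$ be a connected linear algebraic group over an algebraically closed field $k$ and let
$\mc H$ be a closed subgroup scheme. If $\mr{char}(k) > 0$, assume that $\mr{char}(k) > 3$ and that the
reduced identity component of $\mc H$ has no quotient of type $E_8$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mc G(K)$ is transitive on $(\mc G/\mc H)(K)$ for every field $K \supset k$;
\item $\mc G(R)$ is transitive on $(\mc G/\mc H)(R)$ for every semilocal $k$-algebra $R$;
\item the $\mc H$-torsor $\mc G \to \mc G/\mc H$ is locally trivial in the Zariski topology;
\item $\mc H$ is smooth and connected, and $\CH(\mc G) \to \CH(\mc H)$ is surjective;
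\item $\mc H$ is smooth and connected, and the associated homomorphism of reductive groups
\eqref{eq:fred} satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{enumerate}
\end{thmintro}

For instance, all $K$-subgroups which are geometrically conjugate to a subgroup $\mc M \subset \mc G$
are rationally conjugate to it, for all $K$, exactly when the scheme-theoretic normalizer of $\mc M$
passes this test. For elements and for homomorphisms into $\mc G$ one uses the centralizer.

Theorem \ref{thm:A} is proved in Section \ref{sec:1} and Theorem \ref{thm:B} in Section \ref{sec:2}.
We rely on the theory of the Rost invariant \cite{GMS}, on the results of Garibaldi and Chernousov
about its kernel \cite{Gar,Che} and on classical facts about Pfister forms. The passage from Chow
rings to zero-cycles follows Grothendieck \cite{Gro}, and the same idea underlies the $J$-invariant
\cite{PSZ}. We do not treat characteristics 2 and 3, nor non-split groups. The restriction on $E_8$
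is there because the Frobenius endomorphism of $E_8$ satisfies (a), (b) and (c) in characteristic
$p > 5$, and we do not know whether it is special.

\section{Split reductive groups}\label{sec:1}

Let $k$ be a field of characteristic different from 2 and 3. The letter $K$ denotes an extension
field of $k$. In this section reductive groups are connected and split.

For a reductive $k$-group $\mc G$ we denote the derived group by $\mc G_\der$, its simply connected
cover by $\mc G_\ssc$ and the kernel of $\mc G_\ssc \to \mc G_\der$ by $\mu_{\mc G}$. The group
$\pi_1(\mc G)$ is the cocharacter lattice modulo the coroot lattice. Its torsion subgroup is dual to
the finite group $X^*(\mu_{\mc G})$. A homomorphism $f : \mc H \to \mc G$ lifts uniquely to
$f_\ssc : \mc H_\ssc \to \mc G_\ssc$, and
\begin{equation}\label{eq:a}
\text{(a) holds} \quad \Longleftrightarrow \quad
X^*(\mu_{\mc G}) \to X^*(\mu_{\mc H}) \text{ is surjective.}
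\end{equation}
The coroot lattice of a simple group carries a unique Weyl-invariant quadratic form with value 1 on
the short coroots. A homomorphism between simply connected simple groups pulls this form back to a
multiple of itself, and that multiple is the Dynkin index.

A composition of special homomorphisms is special, and if $f' \circ f$ is special, then so is $f$.
Let $\mc B$ be a Borel $k$-subgroup of $\mc G$. As $H^1(K,\mc B) = 1$, a $\mc G$-torsor $E$ over $K$ is
trivial if and only if $E/\mc B$ has a $K$-point. The variety $E / \mc B$ does not change when we push
a torsor along $\mc G_\ssc \to \mc G_\der \to \mc G$. Hence
\begin{equation}\label{eq:sc}
\mc G_\ssc \to \mc G_\der \text{ and } \mc G_\der \to \mc G \text{ are special.}
\end{equation}

Let $W(K)$ be the Witt ring of $K$ and let $I(K)$ be its fundamental ideal. We realize $\Spin_m$ with the
quadratic form
\[
h_{2r} = r \langle 1,-1 \rangle \qquad \text{or} \qquad
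h_{2r+1} = r \langle 1,-1 \rangle \perp \langle -1 \rangle .
\]
An element $\xi \in H^1(K,\Spin_m)$ twists $h_m$ to a quadratic form $q_\xi$, and we put
\[
[\xi] := q_\xi - h_m \in I^3(K) .
\]
By \eqref{eq:sc} and Witt cancellation, $\xi$ is trivial if and only if $[\xi] = 0$. The anisotropic
part of $[\xi]$ has dimension at most $m+1$. For $a = (a_1,\ldots,a_d) \in (K^\times)^d$ we have the
Pfister form $\pi_a = \bigotimes_l \langle 1, -a_l \rangle$. We use the standard theorems on Pfister
forms and on function fields of quadrics, all of which can be found in \cite[Chapter X]{Lam}.

Write $H^3(K) = H^3(K,\Q/\Z(2))$. A split simply connected simple group $\mc S$ has a Rost invariant
$r_{\mc S} : H^1(K,\mc S) \to H^3(K)$. We need the following facts about it.
\begin{enumerate}[(R1)]
\item The invariant $r_{\mc S}$ has order $\delta(\mc S)$ \cite[Part II, Appendix B]{GMS}.
\item If $\rho : \prod_i \mc H_i \to \mc S$ has Dynkin index $n_i$ on the simply connected simple
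factor $\mc H_i$, then $r_{\mc S}(\rho_* \xi) = \sum_i n_i \, r_{\mc H_i}(\xi_i)$ for all torsors
$\xi = (\xi_i)_i$ \cite[Part II, \S 9, in particular Theorem 9.11]{GMS}.
\item For an $\mc S$-torsor $Y$ over $K$, the kernel of $H^3(K) \to H^3(K(Y))$ is generated by
$r_{\mc S}(Y)$ \cite[Part II, Theorem 9.10]{GMS}.
\item The map $r_{\mc S}$ has trivial kernel, unless $\mc S$ has type $E_8$ or is a large spin group
\cite{Gar,Che}. For a spin group $r_{\mc S}(\xi)$ is the Arason invariant of $[\xi]$, which vanishes
if and only if $[\xi] \in I^4(K)$.
\end{enumerate}

We divide the proof of Theorem \ref{thm:A} into four parts:
\begin{itemize}
\item Chow rings, which give (i) $\Rightarrow$ (ii).
\item The construction of test torsors from Pfister forms, and the computation of their images
under arbitrary homomorphisms.
\item The implication (ii) $\Rightarrow$ (iii), by means of generic torsors and test torsors.
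\item The implication (iii) $\Rightarrow$ (i), by reduction to test torsors.
\end{itemize}

The first lemma does not require reductivity, and we will use it again in Section \ref{sec:2}.

\begin{lem}\label{lem:loc}
Let $k$ be algebraically closed and let $\mc H$ be a closed subgroup scheme of a connected linear
algebraic $k$-group $\mc G$. Suppose that $\mc G(K)$ is transitive on $(\mc G/\mc H)(K)$ for
$K = k(\mc G/\mc H)$. Then $\mc G \to \mc G/\mc H$ is Zariski locally trivial, $\mc H$ is smooth and
connected, and $\CH(\mc G) \to \CH(\mc H)$ is surjective.
\end{lem}
\begin{proof}
The generic point of $\mc G/\mc H$ lifts to $\mc G(K)$, so there is a section over a dense open subset.
The $\mc G(k)$-translates of that subset cover $\mc G/\mc H$. In particular there is a section $s$ on an
open neighbourhood $U$ of the base point $x_0$, and we may assume that $s(x_0) = 1$. The map
$(x,h) \mapsto s(x) h$ identifies $U \times \mc H$ with an open subscheme of $\mc G$. Hence $\mc H$ is
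reduced and irreducible. Both restriction maps
\[
\CH(\mc G) \to \CH(U \times \mc H) \to \CH(\{x_0\} \times \mc H)
\]
are surjective, the second because it is split by the projection to $\mc H$.
\end{proof}

Let $\mc H$ be reductive, with a split maximal torus $\mc T$ and a Borel subgroup $\mc B \supset \mc T$.
For an $\mc H$-torsor $E$ over $K$, every $\chi \in X^*(\mc T)$ gives a line bundle $L_\chi$ on $E/\mc B$.
Since $E \to E/\mc T$ is a $\mc T$-torsor and $E/\mc T \to E/\mc B$ is an iterated affine bundle, we have
as in \cite{Gro}
\begin{equation}\label{eq:chow}
\CH(E) = \CH(E/\mc B) \big/ \big( c_1(L_\chi) : \chi \in X^*(\mc T) \big) .
\end{equation}
Together with the Bruhat decomposition this shows that $\CH(\mc H)$ does not change under field
extensions. Thus both (ii) and (iii) in Theorem \ref{thm:A} can be checked over $\overline k$.

We define the index of a torsor over $K$ as the greatest common divisor of the degrees of the finite
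extensions of $K$ over which it is trivial.

\begin{lem}\label{lem:chow}
Let $f : \mc H \to \mc G$ be a homomorphism of reductive groups.
\begin{enumerate}[\textup{(}1\textup{)}]
\item If $f$ is special, then $f^* : \CH(\mc G) \to \CH(\mc H)$ is surjective.
\item If $f^*$ is surjective, then every element of the kernel of
$H^1(K,\mc H_\ssc) \to H^1(K,\mc G_\ssc)$ has index one.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $k$ is algebraically closed. Choose a closed embedding $\rho : \mc H \to GL_n$.
Then $(f,\rho) : \mc H \to \mc G \times GL_n$ is a special closed embedding, so $(f,\rho)^*$ is
surjective by Lemma \ref{lem:loc}. As $GL_n$ is open in an affine space,
$\CH(\mc G) \to \CH(\mc G \times GL_n)$ is surjective as well.\\
(2) By \eqref{eq:sc} it is enough to consider an $\mc H$-torsor $E$ over $K$ such that $f_* E$ is
trivial. A trivialization gives a $K$-morphism $\phi : E \to \mc G_K$ with $\phi(eh) = \phi(e) f(h)$.
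Over $\overline K$ we can identify $E$ with $\mc H$, and then $\phi$ is $f$ followed by a translation.
Hence
\[
\CH(\mc G_K) = \CH(\mc G_{\overline K}) \to \CH(E_{\overline K})
\]
is surjective. This map factors through $\CH(E)$.

Put $X = E/\mc B$ and let $R$ be the image of $\CH(X)$ in $\CH(X_{\overline K})$. It is a graded subring
which contains the classes $c_1(L_\chi)$. By the above and \eqref{eq:chow},
\[
\CH(X_{\overline K}) = R + \sum\nolimits_\chi c_1(L_\chi) \, \CH(X_{\overline K}) .
\]
Induction on the codimension yields $R = \CH(X_{\overline K})$. In particular $X$ has a zero-cycle of
degree one. The residue field of any point of $X$ trivializes $E$, so $E$ has index one.
\end{proof}

Now we construct the test torsors. Fix $d \geq 4$ and put $A = \mu_2^d$. The characters of $A$ are
the products of coordinates $\chi_S$, with $S \subset \{1,\ldots,d\}$. Let $U$ be the quadratic space with
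an orthogonal basis $\{ e_S : S \neq \emptyset \}$, such that $e_S$ has value $(-1)^{|S|}$. Then
$U \cong h_{2^d-1}$, and for every $m \geq 2^d - 1$ we can write $h_m = U \perp U'$. We let $A$ act on $e_S$
by $\chi_S$ and trivially on $U'$.

An element $g \in A \setminus \{1\}$ acts by $-1$ on exactly $2^{d-1}$ of the vectors $e_S$. Let $x_g$ be
their product in the Clifford algebra, in some order. The number of factors with $|S|$ odd is $2^{d-2}$ or $2^{d-1}$.
That is even, so $x_g \in \Spin_m(k)$. Further $x_g^2 = 1$, because $2^{d-1}$ is divisible by 4. Thus the
preimage of $A$ in $\Spin_m$ consists of $k$-points and has exponent 2. Consequently the action of $A$
lifts to a $k$-homomorphism $A \to \Spin_m$, and we fix one.

Let $\mc H = \prod_i \mc H_i$ be simply connected and semisimple. Let $I$ be a nonempty set of indices
such that $\mc H_i = \Spin_{m_i}$ with $m_i \geq 2^d - 1$ for all $i \in I$. We define $\iota : A \to \mc H$ by
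using the above homomorphism for $i \in I$ and the trivial one for $i \notin I$. An element
$a \in (K^\times)^d$ determines a class in $H^1(K,A)$, whose image under $\iota$ we call
\[
\xi_{I,a} \in H^1(K,\mc H) .
\]
Write $a_S = \prod_{l \in S} a_l$. Twisting $U$ by $a$ gives the form
$\pi'_a := \perp_{S \neq \emptyset} \langle (-1)^{|S|} a_S \rangle$, and
$\pi_a = \langle 1 \rangle \perp \pi'_a$. As $\langle 1 \rangle \perp U$ is hyperbolic,
\begin{equation}\label{eq:test}
[(\xi_{I,a})_i] = \pi_a \qquad \text{for all } i \in I .
\end{equation}
Over $\overline k$, all nontrivial elements of $A$ are conjugate in $SO_m$. Moreover $x_g$ is conjugate
to $-x_g$ in $\Spin_m(\overline k)$, by the product of a unit vector negated by $g$ and a unit vector
fixed by $g$. Therefore
\begin{equation}\label{eq:conj}
\text{the elements } \iota(g) \text{ with } g \in A \setminus \{1\} \text{ are all conjugate in }
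\mc H(\overline k).
\end{equation}

\begin{lem}\label{lem:mult}
Let $\rho : \mc H \to \Spin_n$ be a homomorphism to a spin group, with Dynkin index $n_i$ on $\mc H_i$.
The multiplicity of any nontrivial character of $A$ in $k^n$ is congruent to
$\sum_{i \in I} n_i$ modulo $2$.
\end{lem}
\begin{proof}
We may work over $\overline k$. Let $t = \iota(g)$ for some $g \neq 1$. For a representation $V$ of
$\mc H$, let $\tr(t,V) \in \Z$ be the dimension of the $+1$-eigenspace of $t$ minus that of the
$-1$-eigenspace. Let $\nu_i(V)$ be the Dynkin index of $\mc H_i \to SL(V)$. Explicitly,
$\nu_i(V) = \frac{1}{2} \sum_\lambda \langle \lambda, \alpha^\vee \rangle^2$, where $\lambda$ runs through
the weights of $V$ with multiplicities and $\alpha^\vee$ is a short coroot of $\mc H_i$. We obtain two additive
functions on the representation ring $R(\mc H)$:
\[
D(V) = \dim V - \tr(t,V), \qquad N(V) = 2^{d-1} \sum\nolimits_{i \in I} \nu_i(V) .
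\]
By \eqref{eq:conj} every nontrivial character of $A$ has multiplicity $D(V)/2^d$ in $V$. Since
$\nu_i(k^n) = 2 n_i$, it suffices to show that
\begin{equation}\label{eq:cong}
D(V) \equiv N(V) \pmod{2^{d+1}} \qquad \text{for all } V \in R(\mc H).
\end{equation}
We have
\begin{align*}
D(V \otimes V') & = D(V) \dim V' + D(V') \dim V - D(V) D(V') , \\
N(V \otimes V') & = N(V) \dim V' + N(V') \dim V ,
\end{align*}
and $D(V) D(V')$ is divisible by $2^{2d}$. So we only have to check \eqref{eq:cong} on generators of the
ring $R(\mc H) = \bigotimes_i R(\mc H_i)$. For $i \notin I$ both sides vanish on $R(\mc H_i)$. For $i \in I$
and $m = m_i$, the ring $R(\mc H_i)$ is generated by the exterior powers of $k^m$ and the (half-)spin
representations. This is a statement about formal characters, valid in any characteristic.

A (half-)spin representation $V$ has dimension $2^r$, where
$r = \lfloor (m-1)/2 \rfloor \geq 2^{d-1} - 1 \geq d+1$. We have $\tr(t,V) = 0$ because $x_g$ is conjugate
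to $-x_g$, and $\nu_i(V) = 2^{r-2}$. Hence $D(V)$ and $N(V)$ are both divisible by $2^{d+1}$.

For the exterior powers we compute in $\Z[[x]]$:
\begin{align*}
\sum\nolimits_l \tr(t,\Lambda^l k^m) \, x^l & = (1+x)^{m - 2^{d-1}} (1-x)^{2^{d-1}}
= (1+x)^m \Big( 1 - \frac{4x}{(1+x)^2} \Big)^{2^{d-2}} \\
& \equiv (1+x)^m - 2^d x (1+x)^{m-2} \pmod{2^{d+1}} .
\end{align*}
Here we used that $4^s \binom{2^{d-2}}{s}$ has 2-adic valuation $2s + d - 2 - v_2(s) \geq d+1$ for
$2 \leq s \leq 2^{d-2}$. Thus $D(\Lambda^l k^m) \equiv 2^d \binom{m-2}{l-1}$. On the other hand
$\nu_i(\Lambda^l k^m) = 2 \binom{m-2}{l-1}$, which proves \eqref{eq:cong}.
\end{proof}

It is essential that the parity in Lemma \ref{lem:mult} does not depend on $d$. In the next proof we
borrow Serre's method for finding the invariants of Pfister forms \cite[Part I]{GMS}.

\begin{lem}\label{lem:witt}
In the setting of Lemma \ref{lem:mult} there exists a quadratic form $\phi$ over $k$ such that
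$\dim \phi \equiv \sum_{i \in I} n_i \pmod 2$ and
\[
[\rho_* \xi_{I,a}] = \phi \cdot \pi_a \in W(K) \qquad \text{for all } K \text{ and all } a \in (K^\times)^d .
\]
\end{lem}
\begin{proof}
Under the action of $A$ we have an orthogonal decomposition $h_n = \perp_S V_S$ over $k$, where $A$ acts
on $V_S$ by $\chi_S$. Twisting by $a$ multiplies the form on $V_S$ by $a_S$. Hence
\[
[\rho_* \xi_{I,a}] = \sum\nolimits_S c_S \langle a_S \rangle ,
\]
where $c_\emptyset = V_\emptyset - h_n \in W(k)$ and $c_S = V_S \in W(k)$ for $S \neq \emptyset$.

Fix $l$, put $a_l = 1$ and take independent variables over $k$ for the other entries of $a$. Then $\pi_a$
is hyperbolic, so $\xi_{I,a}$ is trivial by \eqref{eq:test}. It follows that
\[
\sum\nolimits_{S \not\ni l} (c_S + c_{S \cup \{l\}}) \langle a_S \rangle = 0 .
\]
These forms $\langle a_S \rangle$ are linearly independent over $W(k)$, by Springer's theorem for iterated
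Laurent series fields \cite[Chapter VI]{Lam}. So $c_{S \cup \{l\}} = -c_S$ whenever $l \notin S$, which means that
$c_S = (-1)^{|S|} c_\emptyset$ for all $S$. For arbitrary $a$ we find
$[\rho_* \xi_{I,a}] = c_\emptyset \cdot \pi_a$. Take $\phi = \langle -1 \rangle V_{\{1\}}$, which
represents $c_\emptyset$, and apply Lemma \ref{lem:mult}.
\end{proof}

Exceptional groups, in contrast, do not see the test torsors with $d = 4$. For $E_8$ this can be
extracted from the classification of elementary abelian subgroups in \cite{Gri}, but a direct argument
is short.

\begin{lem}\label{lem:exc}
Let $k$ be algebraically closed and let $\mc S$ be a simply connected simple group of exceptional type.
\begin{enumerate}[\textup{(}1\textup{)}]
\item If there is a nontrivial homomorphism from a large spin group to $\mc S$, then $\mc S$ has type $E_8$.
\item Let $d = 4$. For every homomorphism $\rho : \mc H \to \mc S$, the group $\rho(\iota(A))$ lies in a
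torus of $\mc S$. In particular all the torsors $\rho_* \xi_{I,a}$ are trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image has rank at least 7, which rules out $G_2$, $F_4$ and $E_6$. In $E_7$ it would have maximal
rank, so $W(B_7)$ would embed in $W(E_7)$. But $2^{11}$ divides $|W(B_7)|$ and does not divide
$|W(E_7)|$.\\
(2) By \eqref{eq:conj}, $\rho \circ \iota$ is trivial or injective. In view of part (1) we may assume
that it is injective and that $\mc S$ has type $E_8$. We regard $A$ as a subgroup of $\mc S$.

Let $C = \mu_2^3 \times \{1\} \subset A$. Every nontrivial character of $C$ occurs twice in $U$, so the
image of $C$ in $SO_m$ lies in a product of groups $SO_2$. The preimage in $\Spin_m$ of a maximal torus of $SO_m$
is a torus. Hence $\iota(C)$ lies in a torus of $\mc H$, and $C$ lies in a maximal torus $\mc T$ of $\mc S$.

The 2-torsion of $\mc T$ is $\Lambda / 2\Lambda$, where $\Lambda$ is the $E_8$-lattice. It carries the
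hyperbolic quadratic form $q(x) = (x,x)/2 \bmod 2$, and the 120 elements with $q(x) = 1$ are the classes
of the pairs of roots $\pm \alpha$. A nonzero $x$ has $\tr(x, \mr{Lie}\, \mc S) = 24$ if $q(x) = 1$ and
$\tr(x, \mr{Lie}\, \mc S) = -8$ if $q(x) = 0$. Every quadratic form in three variables over $\mathbb F_2$
is isotropic. With \eqref{eq:conj} we deduce that $q$ vanishes on $C$ and that all nontrivial elements of $A$
have trace $-8$. Therefore
\begin{equation}\label{eq:8}
\dim (\mr{Lie}\, \mc S)^A = (248 - 15 \cdot 8)/16 = 8 .
\end{equation}
The roots of $\mc M := Z_{\mc S}(C)^\circ$ are the roots whose class lies in $C^\perp$. The hyperbolic plane
$C^\perp / C$ contains exactly one vector with $q = 1$, so these classes form one coset of $C$. The inner
product of two such roots is even. Thus they form eight mutually orthogonal pairs, and $\mc M$ has type $A_1^8$.

An element $g \in A \setminus C$ acts on $\mc M$ as an automorphism with square one. A simple factor
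stabilized by $g$ contributes 1 or 3 to \eqref{eq:8}, and two factors exchanged by $g$ together contribute 3.
It follows that $g$ stabilizes all eight factors. In each of them it fixes a one-dimensional torus. So $A$
centralizes a maximal torus of $\mc S$, and then it is contained in that torus.
\end{proof}

\begin{prop}\label{prop:nec}
In Theorem \ref{thm:A}, \textup{(ii)} implies \textup{(iii)}.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed.

\textbf{Condition (a).} As a variety, $\mc H$ is the product of $\mc H_\der$ and a split torus. Hence there are
isomorphisms $\CH^1(\mc H) \cong \mr{Pic}(\mc H_\der) \cong X^*(\mu_{\mc H})$, functorial in $\mc H$
\cite{FoIv}. Now use \eqref{eq:a}.

\textbf{Condition (b).} Embed $\mc H_\ssc$ in some $SL_N$ and let $\xi = (\xi_i)_i$ be the generic fibre of
$SL_N \to SL_N / \mc H_\ssc$. It is a torsor over $K = k(SL_N / \mc H_\ssc)$. Put $r_i = r_{\mc H_i}(\xi_i)$.
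A cohomological invariant which vanishes on $\xi$ vanishes identically \cite[Part II, Theorem 3.3]{GMS}. So if
$\sum_i b_i r_i = 0$ with $b_i \in \Z$, then $b_i r_{\mc H_i} = 0$ for every $i$. By (R1) the $r_i$ generate a
subgroup $\bigoplus_i \Z / \delta(\mc H_i) \Z$ of $H^3(K)$.

Let $Y = \prod_j Y_j$ be the $\mc G_\ssc$-torsor induced by $\xi$. We apply (R3) to one factor at a time, and
then (R2). This shows that the kernel of $H^3(K) \to H^3(K(Y))$ is generated by the elements
\[
r_{\mc G_j}(Y_j) = \sum\nolimits_i n_{ji} r_i .
\]
Over $K(Y)$ the torsor $Y$ is trivial, so there $\xi$ has index one by Lemma \ref{lem:chow}. By restriction and
corestriction every $r_i$ vanishes over $K(Y)$. Thus every $r_i$ is an integral combination of the above
elements, which is (b).

\textbf{Condition (c).} Suppose that it fails. Then there is a nonempty set $I$ of large spin factors of
$\mc H_\ssc$ such that $\sum_{i \in I} n_{ji}$ is even whenever $\mc G_j$ is a spin group. Take $d = 4$ and
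$K = k(a_1,a_2,a_3,a_4)$, with independent variables $a_l$.

The image of $\xi_{I,a}$ in $H^1(K,\mc G_j)$ is trivial for every $j$. For $\mc G_j$ of type $A$ or $C$ that
holds because $H^1(K,\mc G_j) = 1$. For spin groups it follows from Lemma \ref{lem:witt}, as $W(k) = \Z/2\Z$.
For exceptional groups it is Lemma \ref{lem:exc}. So $\xi_{I,a}$ has index one by Lemma \ref{lem:chow}, and
by \eqref{eq:test} $\pi_a$ becomes hyperbolic over an extension of odd degree. Since $\pi_a$ is anisotropic,
this contradicts Springer's theorem \cite[Chapter VII]{Lam}.
\end{proof}

For the remaining implication we show that every torsor which escapes the Rost invariant turns into a
nontrivial test torsor over a suitable field.

\begin{lem}\label{lem:min}
Let $\mc H = \prod_i \mc H_i$ be a product of large spin groups. Let $\eta \in H^1(K,\mc H)$ be nontrivial,
with $r_{\mc H_i}(\eta_i) = 0$ for all $i$. Then there are a field $K' \supset K$, an integer $d \geq 4$, a
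nonempty set $I$ as above and an $a \in (K'^\times)^d$, such that $\pi_a$ is anisotropic and $\eta_{K'} = \xi_{I,a}$.
\end{lem}
\begin{proof}
Let $\phi_i$ be the anisotropic part of $[\eta_i]$. Among the extensions of $K$ over which $\eta$ is
nontrivial we choose one for which $\sum_i \dim \phi_i$ is minimal, and we replace $K$ by it. Put
$I = \{ i : \phi_i \neq 0 \}$. By minimality, over any extension of $K$ the forms $\phi_i$ with $i \in I$ are
either all anisotropic or all hyperbolic.

In particular $\phi_i$ becomes hyperbolic over its own function field. By the theorem of Knebusch and
Wadsworth, $\phi_i = \langle c_i \rangle \pi_i$ for some $c_i \in K^\times$ and some Pfister form $\pi_i$. For
$i,i' \in I$, the form $\pi_i$ becomes hyperbolic over the function field of $\pi_{i'}$. By the subform
theorem $\pi_{i'}$ is a subform of $\pi_i$. By symmetry all the $\pi_i$ are isometric to one anisotropic Pfister form
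$\pi_a$, of dimension $2^d$ say. By (R4) $\phi_i \in I^4(K)$, so $d \geq 4$ by the Arason--Pfister Hauptsatz.
Also $2^d = \dim \phi_i \leq m_i + 1$ for $i \in I$. Thus $\xi_{I,a}$ is defined.

For any $c \in K^\times$, we can extend $K$ so that $\pi_a$ represents $c$ and stays anisotropic. Indeed, if
$\pi_a$ does not yet represent $c$, take the function field of $\pi_a \perp \langle -c \rangle$. By the
subform theorem $\pi_a$ does not become hyperbolic there, and as a Pfister form it then remains anisotropic.
We do this for all the $c_i$. The nonzero values of $\pi_a$ are similarity factors, so now
$[\eta_i] = \pi_a$ for all $i \in I$.

By \eqref{eq:test}, $\eta_i$ and $(\xi_{I,a})_i$ determine the same quadratic form $q_i = \pi'_a \perp U'$.
So they have the same image in $H^1(K,SO_{m_i})$, and they differ by the action of some
$b_i \in K^\times / K^{\times 2} = H^1(K,\mu_2)$. They are equal if $b_i$ is a spinor norm of $q_i$
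\cite[\S I.5]{Ser2}. Extending $K$ again, we may assume that $\pi_a$ represents all the $b_i$.

It remains to see that every nonzero value of $\pi_a$ is a spinor norm of $\pi'_a$. Such a value is a square,
or it equals $x^2 + b$ with $x \in K$ and $b$ a nonzero value of $\pi'_a$. In the latter case
$\pi_a \cong \langle 1,b \rangle \otimes \tau$ for a $(d-1)$-fold Pfister form $\tau$, by the pure subform
theorem. By Witt cancellation $\pi'_a$ contains a plane $\langle c, cb \rangle$. So $\pi'_a$ represents both $c$
and $c(x^2+b)$, and $x^2 + b$ is a spinor norm.
\end{proof}

\begin{prop}\label{prop:suf}
In Theorem \ref{thm:A}, \textup{(iii)} implies \textup{(i)}.
\end{prop}
\begin{proof}
Let $\xi \in H^1(K,\mc H)$ have trivial image in $H^1(K,\mc G)$. As $\mc H / \mc H_\der$ is a split torus,
$\xi$ comes from some $\xi' \in H^1(K,\mc H_\der)$. By \eqref{eq:sc} the image of $\xi'$ in
$H^1(K,\mc G_\der)$ is trivial. Hence the coboundary of $\xi'$ lies in the kernel of the map of flat
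cohomology groups
\[
H^2(K,\mu_{\mc H}) = \mr{Hom}(X^*(\mu_{\mc H}), \mr{Br}(K)) \to
\mr{Hom}(X^*(\mu_{\mc G}), \mr{Br}(K)) = H^2(K,\mu_{\mc G}) .
\]
This map is injective by \eqref{eq:a}. So $\xi'$ lifts to some $\eta = (\eta_i)_i \in H^1(K,\mc H_\ssc)$,
and again by \eqref{eq:sc} the image of $\eta$ in $H^1(K,\mc G_\ssc)$ is trivial. We show that $\eta$ is trivial.

By (R1) the elements $r_{\mc H_i}(\eta_i)$ define a homomorphism $\bigoplus_i \Z/\delta(\mc H_i)\Z \to H^3(K)$.
By (R2) it annihilates the rows $(n_{ji})_i$. Now (b) says that $r_{\mc H_i}(\eta_i) = 0$ for all $i$. In view
of (R4) only two kinds of factors are left.

\textbf{Type $E_8$.} If $\mc H_i$ has type $E_8$, then $\mr{char}(k) = 0$. By (b) there is a $j$ such that
$n_{ji}$ is prime to 5. By (R1) and (R2), $\delta(\mc G_j) n_{ji}$ is divisible by 60. So $\mc G_j$ has type $E_8$ and the
nontrivial homomorphism $\mc H_i \to \mc G_j$ is an isomorphism. The other factors of $\mc H_\ssc$ commute with $\mc H_i$,
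so they map trivially to $\mc G_j$. Thus $\eta_i$ is identified with the image of $\eta$ in $H^1(K,\mc G_j)$,
which is trivial.

\textbf{Large spin groups.} By now $\eta$ comes from the product of the large spin factors. Suppose that it
is nontrivial. By Lemma \ref{lem:min} we may assume, after extending $K$, that $\eta = \xi_{I,a}$ with $\pi_a$
anisotropic of dimension $2^d$. By (c) there is a spin group $\mc G_j$ for which $\sum_{i \in I} n_{ji}$ is odd.
The image of $\eta$ in $H^1(K,\mc G_j)$ is trivial, so Lemma \ref{lem:witt} gives an odd-dimensional form $\phi$ with
$\phi \cdot \pi_a = 0$ in $W(K)$. Then $\pi_a = (1 - \phi) \pi_a \in I^{d+1}(K)$, which contradicts the
Arason--Pfister Hauptsatz.
\end{proof}

Lemma \ref{lem:chow} and Propositions \ref{prop:nec} and \ref{prop:suf} together prove Theorem \ref{thm:A}.
We work out the criterion in two situations, keeping the assumptions of that theorem.

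\begin{prop}\label{prop:levi}
Suppose that the root system of $\mc G$ is simply laced. For a reductive subgroup $\mc H \subset \mc G$ of maximal
rank the following are equivalent: the inclusion is special, it satisfies \textup{(a)}, $\mc H$ is a Levi subgroup.
\end{prop}
\begin{proof}
Let $\Phi_{\mc H} \subset \Phi_{\mc G}$ be the root systems for a common split maximal torus, and let
$Q_{\mc H} \subset Q_{\mc G}$ be the coroot lattices. The kernel of $\pi_1(\mc H) \to \pi_1(\mc G)$ is
$Q_{\mc G} / Q_{\mc H}$, so (a) says that this group is torsion-free. Assume that, and let
$\alpha \in \Phi_{\mc G} \cap \Q \Phi_{\mc H}$. Then $\alpha^\vee \in Q_{\mc H}$. In a simply laced root
lattice every vector of root length is a root, so $\alpha \in \Phi_{\mc H}$. Thus
$\Phi_{\mc H} = \Phi_{\mc G} \cap \Q \Phi_{\mc H}$ and $\mc H$ is a Levi subgroup.

If $\mc H$ is a Levi factor of a parabolic $k$-subgroup $\mc P$, then $\mc H \to \mc P$ is special because
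it has a left inverse, and $\mc P \to \mc G$ is special by \cite[\S 4]{BoTi1}. Finally a special inclusion
satisfies (a) by Theorem \ref{thm:A}.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\mc H$ be a reductive subgroup of a simple group $\mc G$. Then $\mc G(K)$ is transitive on
$(\mc G/\mc H)(K)$ for all $K$ if and only if \textup{(a)} holds and one of the following is true:
\begin{itemize}
\item all simple factors of $\mc H$ have type $A$ or $C$;
\item exactly one simple factor $\mc H_0$ has another type, its Dynkin index in $\mc G$ is prime to
$\delta(\mc H_0)$, and $(\mc H_0,\mc G)$ is not of type $(B_7,E_8)$.
\end{itemize}
\end{prop}
\begin{proof}
The matrix $(n_{ji})$ has one row, and $\delta(\mc H_i)$ is even unless $\mc H_i$ has type $A$ or $C$. So (b)
holds if and only if there is at most one factor $\mc H_0$ of another type and its index is prime to
$\delta(\mc H_0)$. Assume (a) and (b). Condition (c) fails precisely when $\mc H_0$ is covered by a large spin group
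and $\mc G_\ssc$ is not a spin group. In that case the index is odd, so $\delta(\mc G)$ is even by (R1) and (R2).
Then $\mc G$ is exceptional, and of type $E_8$ by Lemma \ref{lem:exc}. If $\mc H_0$ had rank 8, it would be a
Levi subgroup by Proposition \ref{prop:levi}, which is absurd. So $\mc H_0$ has type $B_7$.
\end{proof}

The exception does occur: $\Spin_{15}$ embeds with Dynkin index one in the half-spin group of type $D_8$
inside $E_8$. As another illustration, the irreducible representations of $G_2$ of dimensions 7, 14 and 27
(in characteristic zero) give embeddings in orthogonal groups with Dynkin indices 1, 4 and 9. So
$SO_7/G_2$ and $SO_{27}/G_2$ have one rational orbit over every field, whereas $SO_{14}/G_2$ does not.

\section{Connected linear algebraic groups}\label{sec:2}

In this section $k$ is algebraically closed. For a connected linear algebraic $k$-group $\mc G$ we denote
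the unipotent radical by $\mc R_u(\mc G)$ and we put $\mc G^\red = \mc G / \mc R_u(\mc G)$.

Let $\mc H$ be a smooth connected closed subgroup of $\mc G$. In general the inclusion does not induce a map
$\mc H^\red \to \mc G^\red$, and in positive characteristic we cannot appeal to Levi decompositions either.
Instead we apply the theorem of Borel and Tits \cite[\S 3]{BoTi2} to the image of $\mc H$ in $\mc G^\red$.
It provides a parabolic subgroup $\mc P$ of $\mc G$ such that
\[
\mc H \subset \mc P \qquad \text{and} \qquad \mc R_u(\mc H) \subset \mc R_u(\mc P) .
\]
We fix any such $\mc P$, and we obtain a homomorphism of reductive groups
\begin{equation}\label{eq:fred}
f^\red : \mc H^\red \to \mc P^\red .
\end{equation}
When $\mc H$ and $\mc G$ are reductive we can take $\mc P = \mc G$, and $f^\red$ is the inclusion.

\begin{lem}\label{lem:red}
\begin{enumerate}[\textup{(}1\textup{)}]
\item If $\CH(\mc G) \to \CH(\mc H)$ is surjective, then so is $(f^\red)^*$.
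\item If $f^\red$ is special, then so is the inclusion $\mc H \to \mc G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The restriction from $\mc G$ to $\mc H$ factors through $\mc P$, so $\CH(\mc P) \to \CH(\mc H)$ is
surjective. The maps $\mc H \to \mc H^\red$ and $\mc P \to \mc P^\red$ are torsors under split unipotent groups.
Hence they are iterated affine bundles and they induce isomorphisms of Chow rings.\\
(2) The map $\mc H \to \mc H^\red$ is special, because $H^1(K,\mc R_u(\mc H)) = 1$ for all $K$. So the composition
$\mc H \to \mc P^\red$ is special. It factors through $\mc P$, and therefore $\mc H \to \mc P$ is special. The maps
\[
\mc G(K) \to \mc G^\red(K) \to (\mc G/\mc P)(K)
\]
are surjective, the first because $H^1(K,\mc R_u(\mc G)) = 1$ and the second by the Bruhat decomposition. Thus
$\mc P \to \mc G$ is special as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
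By Lemma \ref{lem:loc}, (i) implies (iii) and (iv), and clearly (ii) implies (i).

Assume (iii), and let $U \subset \mc G/\mc H$ be a dense open subset over which there is a section. For any
point $x$ of the scheme $\mc G/\mc H$, the set of $g \in \mc G(k)$ with $x \in gU$ contains a dense open
subset of $\mc G(k)$, as one sees by choosing a closed point in the closure of $x$. Hence every finite set of
points lies in one translate $gU$. If $R$ is semilocal, any morphism $\mr{Spec}(R) \to \mc G/\mc H$ therefore
factors through some $gU$ and lifts to $\mc G$. This proves (ii).

By Lemma \ref{lem:red}(1) and Theorem \ref{thm:A}, (iv) implies (v). Finally, if (v) holds, then $f^\red$ is
special by Theorem \ref{thm:A}. Lemma \ref{lem:red}(2) shows that $\mc H \to \mc G$ is special, which is (i)
by \cite[\S I.5.4]{Ser2}.
\end{proof}

\end{document}
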